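\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\im}{\operatorname{im}}

\title{On Recovering a Convolutional Code\\ from its Adjacency Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gluesing-Luerssen proved that two one-dimensional binary convolutional codes with the same
generalized adjacency matrix are monomially equivalent.
We give a short proof that uses only the definitions: the inputs can be read off the unlabeled
state diagram, and an average of edge weights then tells how often each polynomial occurs in
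the encoder.
We also give brief proofs that the matrix is an invariant of the code and determines the Forney
indices.
Finally, we show that the theorem on one-dimensional codes holds over~$\F_q$ exactly when
$q\leq3$.
\end{abstract}

\section{Introduction}
The adjacency matrix of a convolutional encoder lists the output weights of all transitions
between its states.
It plays the role that the weight enumerator has for block codes.
In~\cite{GL05} Gluesing-Luerssen considered this matrix up to an arbitrary renumbering of the
nonzero states.
She showed that the resulting generalized adjacency matrix depends only on the code and that it
determines the dimension and the Forney indices.
Her main result \cite[Thm.~5.3]{GL05} says that it determines a one-dimensional binary code up
to monomial equivalence.

The proof in~\cite{GL05} has two parts.
The renumbering is first shown to be the identity.
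This takes an induction on the weight of a state with a second induction, over shifts, inside it
\cite[Lemma~A.1]{GL05}.
Then MacWilliams' Equivalence Theorem~\cite{MacW62} is extended to matrices of deficient rank
and applied to the coefficient matrices of the encoders \cite[Lemma~5.4]{GL05}.
Later Gluesing-Luerssen and Schneider~\cite{GS07} treated all codes with positive Forney
indices, using realization theory, the state feedback group and again MacWilliams' theorem; see
also~\cite{GL09}.
In that work the renumbering is assumed to respect the linear structure of the state space, so
the first part above is still needed in order to deduce the theorem of~\cite{GL05}.

In this paper we compute the encoder from the matrix.
The input bit of an edge is visible in the distance from its end to the zero state.
Once the inputs are known, the single average~\eqref{e-mean} counts the entries of the encoder
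that equal a given polynomial.
No induction, rank distinction or quoted theorem is involved.
The ideas behind both steps are classical.
The state diagram is a de Bruijn graph, whose paths and automorphisms are well understood; see,
for instance,~\cite{BHP19}.
The average is the count familiar from Plotkin's bound, and recovering column multiplicities
from weights is the idea of the elementary proof of MacWilliams' theorem by Bogart, Goldberg and
Gordon~\cite{BGG78}.
What we add is the direct route from these ideas to the theorem.

Section~\ref{S-diagram} contains the definition of the adjacency matrix.
Section~\ref{S-inv} gives short proofs of the two general results of~\cite{GL05} mentioned
above.
The main theorem is proved in Section~\ref{S-main}, which can be read immediately after
Section~\ref{S-diagram}.
In Section~\ref{S-fields} we decide the conjecture of~\cite{GL05} that the theorem extends to
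all finite fields, and Section~\ref{S-open} states a remaining question.

Let us fix the terminology.
Let $\F=\F_q$.
An \emph{encoder} is a matrix $G\in\F[z]^{k\times n}$ with a polynomial right inverse.
It generates the $k$-dimensional \emph{convolutional code}
$\im G=\{uG\mid u\in\F(\!(z)\!)^k\}$.
The encoder is \emph{minimal} if the sum~$\gamma$ of its row degrees $\gamma_1,\ldots,\gamma_k$
equals the largest degree of a $k$-minor; for $k=1$ this is automatic.
Two codes are \emph{monomially equivalent} if one arises from the other by permuting the
coordinates and multiplying them by nonzero constants.
For a series~$v$ we write~$v_t$ for the coefficient of~$z^t$, and $\wt$ is the Hamming weight.

By Forney~\cite{Fo75} every code has a minimal encoder.
Its row degrees depend, up to order, only on the code and are called the \emph{Forney indices},
and
\begin{equation}\label{e-deg}
  \deg(uG)=\max_i\big(\deg u^{(i)}+\gamma_i\big)
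  \quad\text{for all }u=(u^{(1)},\ldots,u^{(k)})\in\F[z,z^{-1}]^k .
\end{equation}
These facts are trivial for $k=1$, and~\eqref{e-deg} will be used in Section~\ref{S-inv} only.

\section{The state diagram and its adjacency matrix}\label{S-diagram}
The shift register of an encoder stores the last~$\gamma_i$ symbols of the $i$th input.
A state is the content of the register, and an edge is a state together with a new input.
The following is thus the state diagram of the controller canonical form, written in
coordinates.

\begin{defi}
Let $G$ be a minimal encoder with rows $\sum_{j=0}^{\gamma_i}G_{i,j}z^j$, where
$G_{i,j}\in\F^n$.
The \emph{states} are the arrays $X=(X_{i,j})\in\F^\gamma$ indexed by $1\leq i\leq k$,
$1\leq j\leq\gamma_i$.
The \emph{edges} are the arrays $e=(e_{i,j})\in\F^{\gamma+k}$ indexed by $1\leq i\leq k$,
$0\leq j\leq\gamma_i$.
The edge~$e$ leads from the state $(e_{i,j})$ to the state $(e_{i,j-1})$, where
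$1\leq j\leq\gamma_i$.
Its \emph{input} is $(e_{1,0},\ldots,e_{k,0})$, its \emph{output} is $\sum_{i,j}e_{i,j}G_{i,j}$,
and its \emph{weight} $w(e)$ is the Hamming weight of the output.
For states $X,Y$ put
\[
   (\Gamma_G)_{X,Y}=\sum_{e:\,X\to Y}W^{w(e)}\in\mathbb Z[W].
\]
The \emph{adjacency matrix}~$\Lambda_G$ is obtained by leaving out the edge $e=0$, that is, by
subtracting~$1$ from $(\Gamma_G)_{0,0}$.
The \emph{generalized adjacency matrix} $\overline{\Lambda_G}$ is the class of~$\Lambda_G$ under
all permutations of the states that fix~$0$.
\end{defi}

We always keep the edge $e=0$ in the diagram.
This is harmless, since $\overline{\Lambda_G}=\overline{\Lambda_{G'}}$ holds if and only if
there is a bijection~$\pi$ between the two state spaces with
\begin{equation}\label{e-pi}
  \pi(0)=0\quad\text{and}\quad
  (\Gamma_{G'})_{\pi(X),\pi(Y)}=(\Gamma_G)_{X,Y}\ \text{ for all }X,Y.
\end{equation}
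The map~$\pi$ need not be linear.
Its existence forces $G$ and~$G'$ to have the same~$\gamma$.

Suppose that $k=1$ and $\gamma\geq1$.
Then the input~$a$ takes $X=(X_1,\ldots,X_\gamma)$ to $(a,X_1,\ldots,X_{\gamma-1})$.
Hence the input of an edge is the first coordinate of its end, and there are no parallel edges.
In particular, a bijection as in~\eqref{e-pi} is an isomorphism of directed graphs that
preserves the weight of every edge.
Let $P=\{u\in\F[z]\mid\deg u\leq\gamma\}$.
By the \emph{path of}~$u\in P$ we mean the path that starts at~$0$ and has the inputs
$u_0,\ldots,u_\gamma$.
Its last edge is $(u_\gamma,\ldots,u_0)$ and has the output $(uG)_\gamma$.

\section{The adjacency matrix and the parameters of the code}\label{S-inv}
The first result is \cite[Thm.~4.1]{GL05}.
It is proved there by going through the elementary row operations, and in~\cite{GS07} by state
feedback.
It suffices instead to describe the diagram without reference to the encoder.
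We use the canonical state space of a code, as in Forney and Trott~\cite{FT93}.

\begin{theo}
All minimal encoders of a code~$\cC$ have the same generalized adjacency matrix.
We denote it by $\bar\Lambda(\cC)$.
\end{theo}

\begin{proof}
Put $V=\cC\cap\F[z,z^{-1}]^n$, $V_+=\cC\cap\F[z]^n$ and $V_-=\cC\cap z^{-1}\F[z^{-1}]^n$, and
let~$G$ be a minimal encoder.
As $G$ has a polynomial right inverse, $uG\in V$ if and only if $u\in\F[z,z^{-1}]^k$, and
$uG\in V_+$ if and only if $u\in\F[z]^k$.
By~\eqref{e-deg}, a word $uG\in V$ lies in~$V_-$ if and only if $\deg u^{(i)}<-\gamma_i$ for
all~$i$.
Therefore the maps
\[
   uG\mapsto\big(u^{(i)}_{-j}\big)_{1\leq j\leq\gamma_i}
   \quad\text{and}\quad
   uG\mapsto\big(u^{(i)}_{-j}\big)_{0\leq j\leq\gamma_i}
\]
induce linear isomorphisms of $V/(V_-+V_+)$ onto the states and of $V/(V_-+zV_+)$ onto the
edges.
The edge represented by $v\in V$ leads from the class of~$v$ to the class of $z^{-1}v$ and has
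the output~$v_0$.
This description involves only~$\cC$.
\end{proof}

The second result is \cite[Thm.~5.1]{GL05}.
We use the same count of reachable states as that paper; in coordinates it needs no preparation.

\begin{theo}
The dimension and the Forney indices of~$\cC$ are determined by $\bar\Lambda(\cC)$.
\end{theo}

\begin{proof}
At $W=1$ every row of~$\Gamma_G$ sums to~$q^k$, which gives~$k$.
The states reached from~$0$ in $r$ steps are those with $X_{i,j}=0$ for all $j>r$.
So row~$0$ of $\Gamma_G^r$ has $q^{\rho_r}$ nonzero entries, where
$\rho_r=\sum_i\min(r,\gamma_i)$.
This gives $\#\{i\mid\gamma_i\geq r\}=\rho_r-\rho_{r-1}$ for all $r\geq1$.
\end{proof}

\section{The adjacency matrix of a one-dimensional binary code}\label{S-main}
Permuting and rescaling the columns of an encoder changes no edge weight.
Thus monomially equivalent codes have the same generalized adjacency matrix.
The main theorem is the converse for $q=2$ and $k=1$.
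In this case a code has only one encoder, because~$1$ is the only unit of $\F_2[z]$, and so
even the statement does not depend on Section~\ref{S-inv}.

\begin{theo}[{Gluesing-Luerssen \cite[Thm.~5.3]{GL05}}]\label{T-main}
If two one-dimensional codes $\cC,\cC'\subseteq\F_2(\!(z)\!)^n$ satisfy
$\bar\Lambda(\cC)=\bar\Lambda(\cC')$, then they are monomially equivalent.
\end{theo}

\begin{proof}
Let $G=(g_1,\ldots,g_n)$ and~$G'$ be the encoders, and let $\pi$ be as in~\eqref{e-pi}.
If $\gamma=0$, then $\Lambda_G=W^{\wt(G)}$, so $G$ and~$G'$ are binary vectors of equal weight
and we are done.
Let $\gamma\geq1$.

\smallskip\noindent
1) \emph{The diagram determines the inputs.}
The states reached from~$X$ in $\gamma-1$ steps are exactly those of the form
$(*,\ldots,*,X_1)$.
So $X_1=0$ if and only if the zero state is among them, and therefore $\pi(X)_1=X_1$.
Since the input of an edge is the first coordinate of its end, $\pi$ sends the path of any
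$u\in P$ to the path of the same~$u$.
Comparing last edges gives
\begin{equation}\label{e-wt}
   \wt\big((uG)_\gamma\big)=\wt\big((uG')_\gamma\big)\quad\text{for all }u\in P.
\end{equation}

\noindent
2) \emph{The weights determine the entries.}
For $f\in P$ let $H_f$ be the kernel of the linear form
$u\mapsto(uf)_\gamma=\sum_t u_tf_{\gamma-t}$ on~$P$.
The form $u\mapsto(ug_j)_\gamma$ vanishes on~$H_f$ if and only if $g_j\in\{0,f\}$, and otherwise
it equals~$1$ on exactly half of~$H_f$.
Summing over~$j$ we get
\begin{equation}\label{e-mean}
   \#\big\{j\bigm| g_j\notin\{0,f\}\big\}
   =\frac{2}{\#H_f}\sum_{u\in H_f}\wt\big((uG)_\gamma\big).
\end{equation}
By~\eqref{e-wt} this number is the same for $G$ and~$G'$.
Taking first $f=0$ and then each $f\neq0$, we see that every polynomial occurs equally often
in~$G$ and in~$G'$.
Hence $G'$ is a permutation of~$G$.
\end{proof}

Formula~\eqref{e-mean} also recovers the encoder when only the matrix is given.

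\begin{exa}
Let $n=3$ and
\[
   \Gamma_G=\begin{pmatrix}1&W\\W^3&W^2\end{pmatrix}.
\]
The paths of $u=0,\,1,\,z,\,1+z$ end with edges of weight $0,\,3,\,1,\,2$.
Here $H_0=P$, and $H_f=\{0,f\}$ for $f\neq0$.
So for $f=0,\,1,\,z,\,1+z$ the right hand side of~\eqref{e-mean} is $3,\,3,\,1,\,2$.
Up to order, $G=(z,\,z,\,1+z)$.
\end{exa}

\begin{rem}
Any proof of Theorem~\ref{T-main} yields the binary case of MacWilliams' Equivalence Theorem,
so something like step~2) is to be expected.
Indeed, let $M,M'\in\F_2^{(\gamma+1)\times n}$ satisfy $\wt(eM)=\wt(eM')$ for all~$e$.
For the encoder $\big(1,\,z^\gamma,\,(1,z,\ldots,z^\gamma)M\big)$ the edge~$e$ has the output
$(e_0,e_\gamma,eM)$.
Replacing $M$ by~$M'$ does not change the adjacency matrix, and so by the theorem $M$ and~$M'$
have the same columns up to order.
\end{rem}

\section{Larger fields and higher dimension}\label{S-fields}
In \cite[Sec.~5]{GL05} it is conjectured that Theorem~\ref{T-main} is true over every finite
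field.
Our proof shows where the field matters: in general the diagram determines the inputs only up
to a permutation of the nonzero field elements.
This leads to the following answer, which we have not seen elsewhere.

\begin{theo}\label{T-fields}
Theorem~\ref{T-main} holds with $\F_q$ in place of~$\F_2$ if and only if $q\leq3$.
\end{theo}

\begin{proof}
Let $q=3$.
If $\gamma=0$, then $\Lambda_G=2W^{\wt(G)}$ and the claim is clear, so let $\gamma\geq1$.
Two states have the same first coordinate if and only if they reach the same states in
$\gamma-1$ steps.
Hence $\pi(X)_1=\sigma(X_1)$ for a permutation~$\sigma$ of~$\F$ with $\sigma(0)=0$.
Over~$\F_3$ this means $\sigma=\pm\mathrm{id}$.
So $\pi$ sends the path of~$u$ to that of $\pm u$, and~\eqref{e-wt} holds.
The count in step~2) now gives~\eqref{e-mean} with $\{0,f,-f\}$ in place of $\{0,f\}$ and $3/2$
in place of~$2$.
Thus $G$ and~$G'$ have the same entries up to order and signs.

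Let $q\geq4$.
Choose $\alpha\in\F\setminus\{0,1,-1\}$ and put
\[
   G=(1,\ 1+\alpha z),\qquad G'=(1,\ 1+\alpha^{-1}z).
\]
The states are the elements of~$\F$, and for~$G$ the edge $x\to y$ has the output
$(y,\,y+\alpha x)$.
Define $\pi(0)=0$ and $\pi(x)=x^{-1}$ for $x\neq0$.
Then $y=-\alpha x$ if and only if $\pi(y)=-\alpha^{-1}\pi(x)$, and so~\eqref{e-pi} holds.
If the two codes were monomially equivalent, comparing the ratios of the coordinates would give
$1+\alpha^{-1}z=c(1+\alpha z)^{\pm1}$ for some $c\in\F$.
This forces $\alpha^2=1$, a contradiction.
\end{proof}

For $q=4$ the map~$\pi$ just used is a field automorphism, and such maps are taken into account
in~\cite{GS07}.
Already for $q=5$ the example has no such explanation.

Examples of higher dimension with $\gamma>0$ are asked for in \cite[Sec.~6]{GL05}.
The next one has only positive Forney indices.
It shows that even over~$\F_2$ the theorem of~\cite{GS07} does not extend to arbitrary
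renumberings of the states.

\begin{exa}
The binary matrices
\[
  M=\begin{pmatrix}1&1&0&0&0&0\\0&0&1&1&0&0\\0&0&0&0&1&1\end{pmatrix},\qquad
  M'=\begin{pmatrix}1&1&0&0&0&0\\1&0&1&0&0&0\\1&1&1&1&1&1\end{pmatrix}
\]
generate a well-known pair of block codes with the common weight enumerator
$1+3W^2+3W^4+W^6$; compare \cite[Exa.~1.6.1]{HP03}.
Choose a permutation~$\pi$ of~$\F_2^3$ with $\wt(XM)=\wt(\pi(X)M')$ for all~$X$.
The encoders $G=(M,\,zM)$ and $G'=(M',\,zM')$ are minimal with Forney indices $1,1,1$.
Since $(\Gamma_G)_{X,Y}=W^{\wt(YM)+\wt(XM)}$, and likewise for~$G'$, the map~$\pi$
satisfies~\eqref{e-pi}.
The constant coefficients of the polynomial codewords form the row spaces of $(M,0)$ and
$(M',0)$.
In the first of these the words of weight~$2$ span a space of dimension~$3$, in the second one
of dimension~$2$.
So $\im G$ and $\im G'$ are not monomially equivalent.
\end{exa}

\section{An open problem}\label{S-open}
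The proof of Theorem~\ref{T-fields} shows over any finite field that one-dimensional encoders
with the same generalized adjacency matrix and $\gamma\geq1$ satisfy
$\wt\big((uG)_\gamma\big)=\wt\big((u^\sigma G')_\gamma\big)$ for all $u\in P$.
Here $\sigma$ is a permutation of~$\F$ that fixes~$0$ and is applied to each coefficient of~$u$.
For $q\geq4$ we do not know an explicit description of all pairs $G,G'$ related in this way.

\end{document}
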